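# Sock division and well-founded cardinals without choice from pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of ZF in which the cardinals are well-founded and have no infinite antichain, and in which one can divide by $n$ even when the $n$-element blocks are unordered. Yet for every $n\ge2$ some family of $n$-element sets has no choice function, and the Partition Principle fails. This gives strong negative answers to the cardinal well-foundedness problem, the antichain problem of Feldman and Orhon, and Lutz's question on sock division. We also determine exactly which finite partial orders must occur among the cardinals when choice fails.

## 1. Introduction

Write $A\preceq B$ if $A$ injects into $B$, $A\asymp B$ if there is a bijection, and $+$ for disjoint union. Lindenbaum and Tarski proved in ZF that $n\times A\asymp n\times B$ implies $A\asymp B$ for finite $n\ge1$ (see [10]). Doyle and Qiu [2] gave a short proof. The theorem belongs to a larger project: finding out how much choice the laws of cardinal arithmetic contain. Division by $n$ contains none, while comparability of cardinals is equivalent to the axiom of choice, AC (Hartogs). We treat three laws whose strength has remained in question.

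* **Well-foundedness.** Every nonempty set of cardinals has a minimal element. Whether this implies AC is a long-standing problem [1, 6], still listed as open in November 2026 [4].
* **Finite antichains.** Every set of pairwise incomparable cardinals is finite. Feldman and Orhon [3] proved that a fixed finite bound on antichains implies AC, and left this version open.
* **Sock division by $n$.** If a set is partitioned into $n$-element blocks in two ways, the two sets of blocks are equinumerous. Lutz [8] showed that ZF does not prove this for $n\ge2$. He asked whether it implies that the blocks of any such partition can be simultaneously ordered [8, Question 7].

All three laws together do not even allow one to choose from pairs. Below, $\mathrm{AC_{WO}}$ is choice for well-orderable families of nonempty sets.

**Theorem 1.** *If ZF is consistent, so is $\mathrm{ZF}+\mathrm{AC_{WO}}$ together with the existence of sets $X,Z$ such that:*

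*(a) Every set is equinumerous with*
$$\lambda+(\mu\times X)+(\nu\times Z)$$
*for exactly one triple of well-ordered cardinals $\lambda\ge\mu\ge\nu$ in which each of $\mu,\nu$ is zero or uncountable. The relation $\preceq$ is the coordinatewise order on triples. In particular, the cardinals form a well-founded distributive lattice with no infinite antichain.*

*(b) For every $n\ge1$, a disjoint union of $n$-element sets indexed by $B$ is equinumerous with $n\times B$. In particular, sock division holds for every $n$.*

*(c) For every $n\ge2$, some partition of $Z$ into $n$-element sets has no choice function.*

*(d) $X$ maps onto $Z$, but $X$ is strictly smaller than $Z$.*

The Partition Principle, PP, says that every image of a set injects into it. By (d), well-foundedness implies neither PP nor the dual Cantor–Bernstein theorem. A simpler form of the construction gives a second model.

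**Theorem 2.** *If ZF is consistent, so is $\mathrm{ZF}+\neg\mathrm{AC}$ together with the following. The cardinals are classified as in Theorem 1(a), with the term $\nu\times Z$ omitted. Moreover, for every index set $I$, if $W_i\preceq W_i'$ for all $i\in I$, then $\bigsqcup_iW_i\preceq\bigsqcup_iW'_i$.*

So arbitrary sums of cardinals can be well defined without AC. That principle was studied by Higasikawa [5], and it implies PP.

**Theorem 3.** *(a) ZF proves that if there is no sequence of sets of strictly decreasing cardinality, then countable choice holds.*

*(b) Assume ZF is consistent, and let $P$ be a finite partial order. Then $\mathrm{ZF}+\neg\mathrm{AC}$ proves that $P$ order-embeds in the cardinals if and only if $P$ embeds in a product of two chains.*

The theorems of Hartogs and of Feldman and Orhon are the case of (b) in which $P$ is an antichain.

### Relation to previous work

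The closest result is OpenAI's recent proof that PP does not imply AC [9]. Its model satisfies $\mathrm{AC_{WO}}$ and has a non-well-orderable set $A\subseteq\mathcal P(\omega_1)$ with two properties. Every nonempty set is an image of $A\times\eta$ for some ordinal $\eta$, and every non-well-orderable image of $A$ is equinumerous with $A$. A two-parameter classification of cardinals follows from these properties by the slicing argument of Section 6. So the bare independence of AC from the first two laws is implicit in [9], although I know of no place where it is stated.

Theorem 1 needs a different model, since in [9] every set is linearly orderable and PP holds.

Several ingredients used here appear first in [9]: a left cancellative monoid with principal intersections, free extensions along countable paths, countable generation of filters of supports, and labels that are Cohen subsets of $\omega_1$. The proof there counts local fibres and then uses the labels to break residual symmetries. We instead attach explicit codes that respect those symmetries. This allows a second, unlabelled sort of point, on which finite symmetries survive. Our proofs do not rely on [9], and Theorem 2 reproves its main consistency result.

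### Plan

We build a homogeneous structure $\Omega$ of points and unary operations. In the final model every set is definable from a point. A set may have no smallest such point, but it is determined by a countably described *germ* of them. We build $\Omega$ so that each germ has many points coding it. The codes supply the required injections.

## 2. Attaching cells

The constructions of Sections 2 and 3 take place in $L$.

### Complexes

Our categories have two objects $\mathsf x,\mathsf z$, called *sorts*. Arrows compose from left to right, and $1$ denotes either identity. An *$M$-set* is a set of sorted points on which $M$ acts from the right: if $y$ has sort $i$ and $m:i\to j$, then $ym$ has sort $j$. All products written below are assumed to be well typed. The set of arrows $M$ is itself an $M$-set, the sort of an arrow being its target.

A subset of the form $yM$ is *principal*. An $M$-set is an *$M$-complex* if every map $m\mapsto ym$ is injective and the intersection of any two principal subsets is empty or principal. Directed unions of complexes are complexes. We also have a gluing rule.

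> **(G)** A union of subcomplexes whose pairwise intersections are empty or principal is a complex.

Indeed, for $y\in Y_1$ and $y'\in Y_2$, intersect $yM$ and $y'M$ first with $Y_1\cap Y_2$ and then with each other.

Let $M_0$ be generated by arrows $s:\mathsf x\to\mathsf x$ and $r:\mathsf z\to\mathsf x$, and a group $\Gamma\cong\mathbb Q/\mathbb Z$ of automorphisms of $\mathsf z$, subject to $\gamma r=r$ for $\gamma\in\Gamma$. Its arrows are $s^i$, $rs^i$ and $\gamma$. A category $M\supseteq M_0$ is *good* if it is an $M$-complex and satisfies:

* **(C1)** $1\notin sM$.
* **(C2)** Every arrow $\mathsf z\to\mathsf x$ lies in $rM$.

The category $M_0$ is good. For the rest of this section, $M$ is countable and good.

### Patterns and germs

A *pattern* over a subcategory $H\subseteq M$ is a countable set $\Sigma$ of sorted *states* with a partial right action of $H$. Thus $\tau1=\tau$ and $\tau(mn)=(\tau m)n$, either side being defined exactly when the other is. Each state $\tau$ also carries an arrow $\beta(\tau)\in H$ from its sort to $\mathsf x$. We require:

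* **(P1)** If $\tau m$ and $\tau n$ are defined, so is $\tau c$ for some $c\in mH\cap nH$.
* **(P2)** If $\tau m$ is defined, then $\beta(\tau)=m\,\beta(\tau m)$.

The pattern is *tame* if every state has a translate of sort $\mathsf x$. The *trivial pattern*, over $M_0$, has a single state $\tau$ of sort $\mathsf x$, with $\beta(\tau)=1$ and only $\tau1$ defined. It is tame.

Let $Y$ be an $M$-set. On pairs consisting of a point and a state of the same sort, put
$$(y,\tau)\sim(y',\tau')\iff ym=y'm'\text{ and }\tau m=\tau'm'\text{ for some }m,m'\in H,$$
where both translated states must be defined. By (P1) this is an equivalence relation. Its classes $[y,\tau]$ are the *germs* of $Y$, and they form a set $Q(Y)$. By (P2), each germ has a well-defined *base* $b[y,\tau]=y\beta(\tau)$. Germs of the trivial pattern are just points of sort $\mathsf x$.

An injective $M$-map induces an injection on germs. On the $M$-subsets of a fixed $M$-set, $Q$ preserves unions. It also preserves finite intersections, since equivalent pairs have a common translate. For a point $y$ and $e=[m,\tau]\in Q(M)$, write $ye=[ym,\tau]$.

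### Tasks

A *cell* is a finite presentation of an $M$-set $K$, with a distinguished generator $k$ of sort $\mathsf x$. The presentation can also be read over any larger category. The main example is
$$K(m,u)=\langle k,w\mid wm=ku\rangle .$$
It is a complex by (G), and $wt\in kM$ exactly when $t\in mM$.

A *task* is a pattern together with a cell. It is *legal* if the cell presents a complex, and either the pattern is tame or the cell is $K(r,1)$.

**Lemma 4.** *Let $(\Sigma,K)$ be a legal task. There are a countable good category $M'\supseteq M$ and injective $M$-maps $j_e:K\to M'$, for $e\in Q(M)$, with the following properties. Call the arrows of $M'\setminus M$ new.*

1. *$M'$ is an $M$-complex, and each $tM'\cap M$ is empty or of the form $mM$. For $m,n\in M$, we have $mM'\cap M=mM$ and $mM'\cap nM'=(mM\cap nM)M'$.*
2. *If $t$ is new, so is $ut$ for every $u\in M'$.*
3. *For each new $t$ there is $b_t\in M$ with $tM'\cap M\subseteq b_tsM$, such that the following holds for all $m\in M$. If $t\in mM'$, then $b_t\in mM$. Otherwise $tM'\cap mM'$ is empty or generated by an arrow of $M$.*
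4. *We have $j_e(k)=b(e)s$, and $m\,j_e(w)=j_{me}(w)$ for $m\in M$, $w\in K$. The sets $j_e(K\setminus kM)$ are pairwise disjoint and consist of new arrows.*
5. *If $w\in K\setminus kM$, $u\in M'$, and both $b(e)$ and $j_e(w)$ lie in $uM'$, then $e=ue_1$ and $j_e(w)=u\,j_{e_1}(w)$ for some $e_1\in Q(M)$.*

**Proof.** *The underlying set.* Put $T_{-1}=\emptyset$ and $T_0=M$. Obtain $T_{\ell+1}$ from $T_\ell$ as follows. For each $e\in Q(T_\ell)\setminus Q(T_{\ell-1})$, attach a fresh copy $K_e=j_e(K)$ of $K$, identifying $km$ with $b(e)sm$ for all $m$. By (G), $T=\bigcup T_\ell$ is a countable $M$-complex. It is the disjoint union of $M$ and the *open cells* $j_e(K\setminus kM)$, for $e\in Q(T)$.

Make $Q(T)$ a forest. Its roots are the elements of $Q(M)$, and the children of $e$ are the elements of $Q(K_e)\setminus Q(b(e)sM)$. Since $Q$ preserves unions and intersections, every non-root has exactly one parent. Let $C_e$ be the union of the open cells of $e$ and all its descendants.

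Each cell is attached inside its parent's cell, or inside $M$ for a root. Hence $T\setminus C_e$ and $C_e\cup b(e)sM$ are $M$-subsets, and they meet in $b(e)sM$. Proper descendants of $e$ are germs of the second subset. They appear too late to be germs of $b(e)sM$, so they are not germs of the first. Also, $b(e)$ lies outside the second subset, by (C1). Therefore:

* **(A)** If $t\notin C_e$, then $tM\cap C_e=\emptyset$, and $Q(tM)$ contains no proper descendant of $e$.
* **(B)** If $t\in C_e$, then $tM\subseteq C_e\cup b(e)sM$. In particular $b(e)\notin tM$ and $e\notin Q(tM)$.

For $t\in T$ put
$$\langle t\rangle=tM\cup\bigcup_{e\in Q(tM)}C_e .\tag{1}$$
By (B) and then (A), this union is disjoint. Note that $T=\langle1_{\mathsf x}\rangle\sqcup\langle1_{\mathsf z}\rangle$.

*Composition.* Let $t$ have sort $i$. By recursion on $\ell$, there is a unique $M$-map $\phi_t:\langle1_i\rangle\to T$ with $\phi_t(1_i)=t$ and $\phi_t\circ j_e=j_{\phi_t(e)}$ for all germs $e$ of its domain. It maps $1_iM$ bijectively onto $tM$, and hence $Q(1_iM)$ bijectively onto $Q(tM)$. It maps each $K_e$ isomorphically onto $K_{\phi_t(e)}$, and so matches their children bijectively. Thus it maps $C_e$ bijectively onto $C_{\phi_t(e)}$. Since (1) is disjoint, $\phi_t$ is a bijection onto $\langle t\rangle$.

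Regard $u\in\langle1_i\rangle$ as an arrow from $i$ to the sort of $u$, and put $tu=\phi_t(u)$. Uniqueness gives $\phi_t\phi_u=\phi_{tu}$ and $\phi_1=\mathrm{id}$. So $T$ becomes a left cancellative category $M'\supseteq M$, with $tM'=\langle t\rangle$.

*Intersections.* If $t\in C_e$ for some $e\in Q(t'M)$, then $tM'\subseteq t'M'$. The same holds with $t,t'$ exchanged. If neither case occurs, (A) gives
$$\langle t\rangle\cap\langle t'\rangle=(tM\cap t'M)\cup\bigcup_{e\in Q(tM)\cap Q(t'M)}C_e=(tM\cap t'M)M'.\tag{2}$$
So $M'$ is an $M'$-complex.

*The five properties.* Property 1 follows from (2) and the identity $\langle t\rangle\cap M=tM\cap M$. It implies (C1) for $M'$. Properties 2 and 4 hold by construction.

For property 3, let $e$ be the root with $t\in C_e$, and put $b_t=b(e)$. The inclusion follows from (B). If $t\in mM'$, then $e\in Q(mM)$ by (1), so $b_t\in mM$. Otherwise (2) applies to $t$ and $m$.

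For property 5, we have $b(e)\in uM$ by (1), so $u\notin C_e$ by (B). Then $j_e(w)\notin uM$ by (A). Since $e$ is a root, (1) forces $e\in Q(uM)$. So $e=\phi_u(e_1)$ for a root $e_1$, as required.

*Condition (C2).* If the cell is $K(r,1)$, then $K\setminus kM$ has no point of sort $\mathsf x$, by (C2) for $M$. So no new arrow has target $\mathsf x$. If the pattern is tame, every germ of $1_{\mathsf z}M$ has a representative of sort $\mathsf x$, and so is a germ of $rM$. Then every new arrow with source $\mathsf z$ lies in $rM'$. ∎

## 3. The structure $\Omega$

Using CH, list the pairs in $H(\omega_1)\times\omega_1$ in a sequence of length $\omega_1$, each pair occurring uncountably often. Call the second coordinate of the $\alpha$th pair the *tag* of $\alpha$.

Build a continuous chain of hereditarily countable categories $M_\alpha$, starting from $M_0$. If the first coordinate of the $\alpha$th pair is a legal task for $M_\alpha$, *execute* it: obtain $M_{\alpha+1}$ from Lemma 4. Otherwise put $M_{\alpha+1}=M_\alpha$. Lemma 4(1) shows that goodness is preserved at limits.

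From now on $M=M_{\omega_1}$ is the union. Let $\rho(t)$ be the least $\alpha$ with $t\in M_\alpha$.

**Lemma 5.** *Let $\alpha\le\gamma\le\omega_1$.*

*(a) For $m,n\in M_\alpha$, we have $mM_\gamma\cap M_\alpha=mM_\alpha$ and $mM_\gamma\cap nM_\gamma=(mM_\alpha\cap nM_\alpha)M_\gamma$.*

*(b) For $t\in M_\gamma$, the set $tM_\gamma\cap M_\alpha$ is empty or of the form $mM_\alpha$.*

*(c) Every $M_\gamma$-complex is an $M_\alpha$-complex.*

*(d) If $u\notin M_\alpha$ and $uu'\in M_\alpha$, then $\rho(u')<\rho(u)$.*

**Proof.** Parts (a) and (b) follow from Lemma 4(1) by induction on $\gamma$.

For (c), induct on $\gamma$. First, $M_\gamma$ is an $M_\alpha$-complex. At successors this follows from Lemma 4(1) and the induction hypothesis, and at limits by taking unions. Now let $y,y'$ lie in any $M_\gamma$-complex, with $yM_\gamma\cap y'M_\gamma=zM_\gamma$. By (b), each of $yM_\alpha\cap zM_\gamma$ and $y'M_\alpha\cap zM_\gamma$ is empty or $M_\alpha$-principal. Both lie in the $M_\alpha$-complex $zM_\gamma$, so their intersection is empty or principal.

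For (d), let $\rho(u)=\eta+1$. By (a) and cancellation, $u'\in M_{\eta+1}$. By Lemma 4(2), $u'\in M_\eta$. ∎

**Lemma 6.** *The following holds in any ZFC extension of $L$ with the same $\omega_1$. Let $\emptyset\ne\mathcal F\subseteq M$. Suppose that for all $m,n\in\mathcal F$, the set $mM\cap nM$ is nonempty and all its generators lie in $\mathcal F$. Then there is $\delta<\omega_1$ such that $tM$ meets $\mathcal F\cap M_\delta$ for every $t\in\mathcal F$.*

**Proof.** Put $I=\bigcap_{m\in\mathcal F}mM$ and $I_\delta=\bigcap_{m\in\mathcal F\cap M_\delta}mM$. By closing under witnesses to non-membership in $I$, choose $\delta$ with $\mathcal F\cap M_\delta\neq\emptyset$ and $I_\delta\cap M_\delta=I\cap M_\delta$. Call this last set $E$.

We claim that if $t\in I_\delta$ and $E\subseteq tM$, then $t\in M_\delta$. Take a counterexample with $\rho(t)$ least. By Lemmas 4(3) and 5(a), $b_t\in I_\delta$ and $E\subseteq b_tsM$. By minimality $b_t\in M_\delta$. Hence $b_t\in E\subseteq b_tsM$, contrary to (C1).

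Now prove the lemma by induction on $\rho(t)$. If $t\in\mathcal F\setminus M_\delta$, then $E\subseteq tM$, so $t\notin I_\delta$ by the claim. Choose $m\in\mathcal F\cap M_\delta$ with $t\notin mM$. By Lemma 4(3), $tM\cap mM$ has a generator $t'$ with $\rho(t')<\rho(t)$. Apply the induction hypothesis to $t'\in\mathcal F$. ∎

Let $\Omega$ be the direct limit of $\omega$ copies of $1_{\mathsf x}M$ under the maps $t\mapsto st$. Thus
$$\Omega=\bigcup_{i<\omega}o_iM,\qquad o_{i+1}s=o_i .$$
It is an $M$-complex of size at most $\aleph_1$, and any finitely many points lie in one $o_iM$.

Suppose stage $\alpha$ executes $(\Sigma,K)$. For a germ $e=[x,\tau]\in Q(\Omega)$, define
$$J^\alpha_e:K\to\Omega,\qquad J^\alpha_e(w)=x\,j_{[1,\tau]}(w).$$
This depends only on $e$, by Lemma 4(4) and the identity $[1,\tau]=m[1,\tau m]$. It is an injective $M_\alpha$-map, and
$$J^\alpha_e(k)=b(e)s,\qquad J^\alpha_e(K\setminus kM_\alpha)\subseteq x(M_{\alpha+1}\setminus M_\alpha).\tag{3}$$
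Call the points of $J_e^\alpha(K\setminus kM_\alpha)$ the *codes of $e$ at stage $\alpha$*.

**Lemma 7 (decoding).** *If $y$ is a code of $e$ at stage $\alpha$ and of $e'$ at stage $\alpha'$, and $b(e)=b(e')$, then $\alpha=\alpha'$ and $e=e'$.*

**Proof.** Assume $\alpha'\le\alpha$, and write $M'=M_{\alpha+1}$, $e=[x,\tau]$ and $e'=[x',\tau']$. Both $y$ and $b(e)$ lie in $xM'\cap x'M'$. By Lemma 5(c), this set is $zM'$, where $z=xu=x'u'$ with $u,u'\in M'$. By Lemma 4(5), $e=ze_1$ and $y=z\,j_{e_1}(w)$, where $e_1\in Q(M_\alpha)$ and $w\notin kM_\alpha$.

So $y=x'\,u'j_{e_1}(w)$, and $u'j_{e_1}(w)\notin M_\alpha$ by Lemma 4(2). By (3), $\alpha'=\alpha$. Symmetrically, $e'=ze_2$ and $y=z\,j_{e_2}(w')$ with $w'\notin kM_\alpha$. The open cells are disjoint, so $e_1=e_2$. ∎

**Lemma 8 (homogeneity).** *(a) Let $y\in\Omega$, and let $m$ be an arrow whose target is the sort of $y$. Let $U\subseteq M\setminus mM$ and $V\subseteq\Omega$ be countable. There is a point $z$ with $zm=y$ and $zU\cap V=\emptyset$.*

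*(b) Let $x,x'$ have the same sort, and let $V,V'\subseteq\Omega$ be countable. Some automorphism $\pi$ of $\Omega$ satisfies $\pi x=x'$ and $\pi(V\setminus xM)\cap V'=\emptyset$.*

**Proof.** (a) Write $y=o_iu$. The trivial pattern with the cell $K(m,u)$ is executed at uncountably many stages $\alpha$. By (3), $z=J^\alpha_{o_{i+1}}(w)$ works for all large such $\alpha$.

(b) Go back and forth through isomorphisms $yt\mapsto y't$ between principal subsets, starting with $xt\mapsto x't$. To go forth, choose $z=o_i$, with $i$ as large as desired, and $m$ with $zm=y$. By (a), there is $z'$ with $z'm=y'$ such that $z't\notin V'$ whenever $t\notin mM$ and $zt\in V$. The back step is symmetric. After $\omega$ steps we obtain $\pi$. ∎

## 4. The model

Force over $L$ with the countable partial functions
$$\{x\in\Omega:x\text{ has sort }\mathsf x\}\times\omega_1\to2 .$$
This forcing is countably closed and $\aleph_2$-cc. It preserves cardinals and adds no countable sequences of elements of $L$. The generic $G$ gives each point $x$ of sort $\mathsf x$ a *label* $g_x\in2^{\omega_1}$, and the labels are distinct.

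Represent each point $y$, of either sort, by the set
$$y^*=\{(g_x,m):x\text{ has sort }\mathsf x\text{ and }xm=y\}.$$
These sets are nonempty and pairwise disjoint. Let $X$ and $Z$ be the sets of representatives of the two sorts. Let $\mathcal A=\{(y^*,m,(ym)^*)\}$ be the graph of the action. An automorphism $\pi\in L$ of $\Omega$ acts on the forcing. It fixes the canonical name of $\mathcal A$ and sends that of $y^*$ to that of $(\pi y)^*$.

From now on we write $y$ for $y^*$ when it is used as a parameter or as a member of $X\cup Z$. The map $y\mapsto y^*$ itself is never allowed as a parameter.

In $L[G]$, definably enumerate as $F_\eta$, $\eta\in\mathrm{Ord}$, the functions on $X\cup Z$ that are ordinal definable from $\mathcal A$. Then
$$D(y)=\{F_\eta(y):\eta\in\mathrm{Ord}\}$$
is the class of sets ordinal definable from $\mathcal A$ and $y$. It has a well-ordering definable from these parameters, and $D(ym)\subseteq D(y)$.

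Let $N$ be the class of sets that lie hereditarily in $\bigcup_yD(y)$. Any finitely many points lie in one principal subset, so $N$ is the standard inner model $\mathrm{HOD}(\mathcal A)$ of ZF [7, Chapter 13]. It includes $L$ and contains $\mathcal A$, $X$ and $Z$. Any subset of $N$ definable in $L[G]$ from parameters in $N$ belongs to $N$. In $N$, the set $X$ is linearly ordered by comparing labels lexicographically.

A *label condition* for the sort $i$ is a countable partial function $q$ from $\{m:i\to\mathsf x\}\times\omega_1$ to $2$. Let $[q]$ be the set of points $y$ of sort $i$ with $g_{ym}(\zeta)=q(m,\zeta)$ for all $(m,\zeta)\in\operatorname{dom}q$.

**Lemma 9 (locality).** *Suppose $L[G]\models\varphi(y)$, where the other parameters of $\varphi$ are $\mathcal A$ and elements of $L$. There is a label condition $q$ such that $y\in[q]$ and $\varphi$ holds throughout $[q]$.*

**Proof.** Let $p\in G$ force $\varphi(y)$, and put $q(m,\zeta)=p(ym,\zeta)$ wherever the right side is defined. Suppose $y'\in[q]$ and $p'\in G$ forces $\neg\varphi(y')$. We may assume that $p'$ includes the values witnessing $y'\in[q]$. By Lemma 8(b), some $\pi$ sends $y$ to $y'$ and moves the points outside $yM$ mentioned by $p$ away from those mentioned by $p'$. Then $\pi p$ and $p'$ are compatible and force contradictory statements. ∎

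Let a cell have generators $k,w_1,\dots,w_l$, and let $a\in X$. Call label conditions $q_1,\dots,q_l$ *consistent over $a$* if the assignments
$$(km,\zeta)\mapsto g_{am}(\zeta),\qquad(w_im,\zeta)\mapsto q_i(m,\zeta)$$
together define a function, when the cell is read over any sufficiently large $M_\alpha$. For $K(m,u)$, a condition $q$ is consistent over $a$ whenever some $z\in[q]$ has $zm=au$.

**Lemma 10 (realization).** *Let a task be legal at all large stages, and let $e\in Q(\Omega)$ be a germ of its pattern. Let $q_1,\dots,q_l$ be consistent over $b(e)s$. For each $\xi<\omega_1$, uncountably many stages $\alpha$ with tag $\xi$ execute the task and satisfy $J^\alpha_e(w_i)\in[q_i]$ for all $i$.*

**Proof.** Consider the large stages $\alpha$ with this task and tag. The requirements on labels in $J_e^\alpha(kM_\alpha)$ hold by consistency. The remaining requirements form a forcing condition $p_\alpha$. The sequence of these conditions lies in $L$, and their domains are pairwise disjoint by (3). So any forcing condition is compatible with all but countably many $p_\alpha$. By density, unboundedly many $p_\alpha$ lie in $G$. ∎

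**Lemma 11.** *(a) $N\models\mathrm{AC_{WO}}$.*

*(b) If $a$ is any point and $Y\in D(a)$ is a finite set of points, then $Y\subseteq aM$.*

**Proof.** (a) Let $F(a)=\langle W_i:i<\theta\rangle\in N$ be a family of nonempty sets, where $a\in X$ and $F$ is some $F_\eta$. By Lemma 8(a), choose $b$ with $bs=a$.

Fix $i$. Some member of $W_i$ has the form $F_{\eta'}(z)$ with $zm=a$. By locality, there is $[q]\ni z$ on which $F_{\eta'}(z')\in F(z'm)(i)$. Lemma 10, for the trivial germ $b$ and the cell $K(m,1)$, gives $z'\in[q]\cap bM$ with $z'm=a$. So every $W_i$ meets $D(b)$. Choose the least element of each $W_i\cap D(b)$.

(b) Otherwise choose $z$ with $zm=a$ and $zn\in Y\setminus aM$. Then $n\notin mM$. By locality, there is $[q]\ni z$ such that $z'n\in Y$ whenever $z'\in[q]$ and $z'm=a$. Write $a=bsu$ with $b\in X$. Lemma 10, for the cell $K(m,u)$, gives uncountably many such points $z'=J_b^\alpha(w)$. By (3), the points $z'n$ are distinct for large $\alpha$. So $Y$ is infinite. ∎

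In particular, the points in $D(a)$ are exactly those of $aM$. A set of points in $N$ is therefore well-orderable in $N$ exactly when it lies in some $aM$. Since $o_{i+1}\notin o_iM$, the set $X$ is not well-orderable in $N$.

**Lemma 12 (intersection).** *If $xM\cap yM=y'M$, then $D(x)\cap D(y)=D(y')$.*

**Proof.** Choose $z\in X$ with $x=zm$, $y=zn$ and $y'=zc$, so that $mM\cap nM=cM$. Let $v=F(zm)=F'(zn)$, where $F,F'$ are among the $F_\eta$. By locality, there is $[q]\ni z$ on which $F(z'm)=F'(z'n)$. Call this common value $f(z')$. Two points of $[q]$ have the same $f$-value if they have the same $m$-translate or the same $n$-translate.

It suffices to prove that $f(z')=v$ whenever $z'\in[q]$ and $z'c=zc$, since this defines $v$ from $y'$.

Choose $a\in X$ with $z=ah$ and $z'=ah'$. Then $hc=h'c$. Consider the cell with generators $k,w_1,w_2,w_3$ of sort $\mathsf x$ and relations
$$khm=w_1m,\quad w_1n=w_2n,\quad w_2m=w_3m,\quad w_3n=kh'n .$$
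Read it over $H=M_\alpha$, for large $\alpha$. Its identifications occur along the chains
$$kht,\quad w_1t,\quad w_2t,\quad w_3t,\quad kh't\qquad(t\in H).$$
The first and third links are present when $t\in mH$, and the second and fourth when $t\in nH$. All four are present only when $t\in cH$, and then $ht=h't$. It follows that each generator generates a free copy of $1_{\mathsf x}H$. The six pairwise intersections are
$$kH\cap w_1H=w_1mH,\qquad kH\cap w_2H=w_2cH,\qquad kH\cap w_3H=w_3nH,$$
$$w_1H\cap w_2H=w_1nH,\qquad w_2H\cap w_3H=w_2mH,\qquad w_1H\cap w_3H=khmH\cap kh'nH .$$
By (G), the cell presents a complex.

The conditions $q,q,q$ are consistent over $a$. Indeed, outside $kH$ only points $w_it$ with the same $t$ are identified. Inside $kH$, a point $w_it$ equals $kht$ or $kh't$, and both $ah$ and $ah'$ lie in $[q]$.

Choose $b$ with $bs=a$. Lemma 10, for the trivial germ $b$, gives $z_1,z_2,z_3\in[q]$ with
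$$zm=z_1m,\quad z_1n=z_2n,\quad z_2m=z_3m,\quad z_3n=z'n.$$
Hence $f(z')=f(z)=v$. ∎

## 5. Coding arbitrary sets by points

For $a\in X$ and $v\in N$, the set of *supports of $v$ over $a$* is
$$S_a(v)=\{y\in X\cup Z: a\in yM\text{ and }v\in D(y)\}.$$
It is nonempty. By Lemma 12, if $x,y\in S_a(v)$, then every generator of $xM\cap yM$ lies in $S_a(v)$.

A set $W\in N$ is *tame over $a$* if $v\in D(zr)$ whenever $v\in W$ and $z\in Z\cap S_a(v)$. In that case $zr\in S_a(v)$, by (C2). Tameness over $a$ implies tameness over every $b\in X$ with $a\in bM$. Call $W$ *tame* if it is tame over some $a$. By Lemma 11(b) and (C2), both $X$ and $\omega_1\times X$ are tame.

Write $\|W\|$ for the cardinality of $W$ in $L[G]$.

**Proposition 13.** *Let $a\in X$, and let $Y\in D(a)$ be a set of points. Let $z$ be a point with $zm=a$ and $zn\in Y\setminus aM$. Let $W\in N$, and suppose that either $m=r$ or $W$ is tame over $a$. Then, in $N$, we have $W\preceq\theta\times Y$ for some ordinal $\theta$. If $\|W\|\le\aleph_1$, then $W\preceq Y$ in $N$.*

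**Proof.** Fix $b$ with $bs=a$, and write $S(v)=S_b(v)$. By locality, fix $[q]\ni z$ such that $z'n\in Y$ whenever $z'\in[q]$ and $z'm=a$. Note that $n\notin mM$.

*Step 1: descriptions.* Fix for the moment $\delta<\omega_1$ and a sequence of ordinals $\bar\eta=\langle\eta_i:i<\omega\rangle$. For $y\in S(v)$, let $\tau(y,v)=(\beta,R)$, where $y\beta=b$ and
$$R=\{(u,i)\in M_\delta\times\omega: b\in yuM\text{ and }F_{\eta_i}(yu)=v\}.$$
Say that $(x,v)$ *fits* the *description* $d=(\delta,\bar\eta,\sigma)$ if:

1. $x\in S(v)$, $b\in xM_\delta$, and $\tau(x,v)=\sigma$.
2. For each $y\in S(v)\cap xM_\delta$, there is $i$ with $F_{\eta_i}(y)=v$.
3. For each $y\in S(v)$, the set $yM$ meets $S(v)\cap xM_\delta$.

Every pair $(x,v)$ with $x\in S(v)$ fits some description. To see this, apply Lemma 6 to $\mathcal F=\{t:xt\in S(v)\}$. Since any support can be intersected with $x$, condition 3 holds for all large $\delta$. Take $\delta$ so large that also $b\in xM_\delta$, and choose $\bar\eta$ to satisfy condition 2. Every description lies in $L$, by countable closure.

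*Step 2: a description determines a pattern.* For $t\in M_\delta$, put
$$(\beta,R)\,t=\bigl(\beta',\{(u,i):(tu,i)\in R\}\bigr),\qquad\text{where }t\beta'=\beta.$$
This is defined when the displayed set is nonempty. If $(x,v)$ fits $d$, then $\sigma t$ is defined exactly when $xt\in S(v)$, and in that case $\sigma t=\tau(xt,v)$. The arrow $\beta'$ lies in $M_\delta$ by Lemma 5(a).

Let $\Sigma_d$ be the set of defined translates of $\sigma$. The sort of a state $(\beta,R)$ is the source of $\beta$, and its distinguished arrow is $\beta$. Property (P2) is immediate, and (P1) follows from Lemmas 12 and 5(a). So $\Sigma_d\in L$ is a pattern over $M_\delta$.

If $v$ belongs to a set that is tame over $a$, then $\tau r$ is defined for every state $\tau$ of sort $\mathsf z$. In that case $\Sigma_d$ is tame.

*Step 3: sets correspond to germs.* We claim that if $(x,v)$ and $(x',v')$ both fit $d$, then
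$$v=v'\iff[x,\sigma]=[x',\sigma].\tag{4}$$

Suppose $xt=x't'$ and $\sigma t=\sigma t'=(\beta,R)$. Any $(u,i)\in R$ gives $v=F_{\eta_i}(xtu)=F_{\eta_i}(x't'u)=v'$.

Conversely, suppose $v=v'$. Consider all arrows $u$ such that $xt=x't'u$ or $x't'=xtu$ for some $t,t'\in M_\delta$ with $xt,x't'\in S(v)$. Such arrows exist by condition 3. Choose one with $\rho(u)$ least. By symmetry, assume $xt=x't'u$.

By condition 3 again, there are $t''\in M_\delta$ and $u'\in M$ with $x't''=xtu'\in S(v)$. So $u'$ is another arrow of the kind considered. Also $t''=t'uu'$, so $uu'\in M_\delta$ by Lemma 5(a). Lemma 5(d) and minimality now give $u\in M_\delta$. Therefore $xt=x'(t'u)$ and $\sigma t=\tau(xt,v)=\sigma(t'u)$. This proves (4).

*Step 4: the injection.* For $v\in W$, let $d(v)$ be the $<_L$-least description fitted by some $(x,v)$. Put $e(v)=[x,\sigma]$ for any such $x$. By (4), this germ is independent of $x$. Its base is $b$.

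The task $(\Sigma_{d(v)},K(m,1))$ is legal at all large stages, because either $m=r$ or the pattern is tame. For $\xi<\omega_1$, let $\alpha$ be the least stage with tag $\xi$ that executes this task and satisfies $n\in M_\alpha$ and $J^\alpha_{e(v)}(w)\in[q]$. It exists by Lemma 10. Put
$$c_\xi(v)=J^\alpha_{e(v)}(wn).$$
Since $J^\alpha_{e(v)}(w)m=bs=a$, we have $c_\xi(v)\in Y$.

Suppose $c_\xi(v)=c_{\xi'}(v')$. By Lemma 7, the stages and the germs agree. In particular $\xi=\xi'$. If also $d(v)=d(v')$, then $v=v'$ by (4).

These maps are definable from parameters in $N$, so they belong to $N$. Thus $v\mapsto(d(v),c_0(v))$ injects $W$ into $d[W]\times Y$, and $d[W]$ is well-ordered by $<_L$.

If $\|W\|\le\aleph_1$, the order type of $d[W]$ is below $\omega_2^{L[G]}=\omega_2^L$. So $N$ contains an injection $h:d[W]\to\omega_1$. Then $v\mapsto c_{h(d(v))}(v)$ injects $W$ into $Y$. ∎

**Corollary 14.** *The following hold in $N$.*

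*(a) Every set injects into $\theta\times Z$ for some ordinal $\theta$.*

*(b) $\omega_1\times X\asymp X\preceq Z\asymp\omega_1\times Z$.*

*(c) A non-well-orderable $Y\subseteq Z$ is equinumerous with $X$ if it is tame, and with $Z$ otherwise.*

**Proof.** By Lemma 8(a), $Z$ is nonempty. Take $z\in Z$ and $a=zr$. Since $1\notin rM$ by Lemma 5(a), we have $z\notin aM$. Apply Proposition 13 with $Y=Z$, $m=r$ and $n=1$. This gives (a), $X\preceq Z$ and $\omega_1\times Z\preceq Z$.

A tame $W$ with $\|W\|\le\aleph_1$ injects into every non-well-orderable set $Y$ of points. Indeed, choose $a$ so that $Y\in D(a)$ and $W$ is tame over $a$. Then $Y\not\subseteq aM$, so Proposition 13 applies. With Cantor–Bernstein, this completes (b) and proves the tame case of (c).

Suppose $Y\in D(a_0)$, with $a_0\in X$, is not tame. There are $y\in Y$ and $z\in Z\cap S_{a_0}(y)$ with $y\notin D(zr)$. Put $a=zr$. By (C2), $a_0\in aM$, so $Y\in D(a)$. By Lemma 11(b), $y\in zM\setminus aM$. Proposition 13, with $m=r$, gives $Z\preceq Y$. ∎

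## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

We show that $N$ satisfies (a)–(d). Relative consistency then follows from the usual forcing metatheorem.

**(c)** Let $\Gamma_n\le\Gamma$ have order $n\ge2$. The sets $z\Gamma_n$ partition $Z$ into $n$-element sets. Suppose $Y=F_\eta(a)$, with $a\in X$, meets each of them in exactly one point.

Choose $z$ with $zr=a$. Since $\gamma r=r$, we may assume $z\in Y$. By locality, $z'\in F_\eta(z'r)$ holds on some $[q]\ni z$. By (C2), $\gamma m=m$ for every arrow $m:\mathsf z\to\mathsf x$. So $z\gamma\in[q]$ for all $\gamma\in\Gamma_n$, and $z\Gamma_n\subseteq Y$. This is a contradiction.

In particular, $Z$ is not linearly orderable.

**(d)** We have $X\preceq Z$. Since $X$ is linearly orderable, $Z\not\preceq X$. Because $Z$ is nonempty and the $o_i$ generate $\Omega$, there is an arrow $u:\mathsf x\to\mathsf z$. By Lemma 8(a), $x\mapsto xu$ maps $X$ onto $Z$.

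**(a)** By Corollary 14, every set is a well-ordered disjoint union of slices, each well-orderable or equinumerous with $X$ or $Z$. Use $\mathrm{AC_{WO}}$ to choose the well-orderings and bijections. This puts the set in the form $\lambda+(\mu\times X)+(\nu\times Z)$.

By Corollary 14(b), a nonzero countable $\mu$ or $\nu$ may be replaced by $\aleph_1$. Also $Z\asymp X+Z$ and $X\asymp1+X$, so we may arrange $\lambda\ge\mu\ge\nu$.

The triple of such a set $W$ can be recovered as follows, with $U$ ranging over subsets of $W$ in $N$:
$$\begin{aligned}
\lambda&=\|W\|,\\
\mu&=\min\{\|W\setminus U\|:U\text{ is well-orderable in }N\},\\
\nu&=\min\{\|W\setminus U\|:U\text{ is linearly orderable in }N\}.
\end{aligned}\tag{5}$$
Indeed, $\|X\|=\|Z\|=\aleph_1$. A well-orderable subset omits a point from every copy of $X$, and a linearly orderable subset omits a point from every copy of $Z$. The subsets $\lambda$ and $\lambda+(\mu\times X)$ attain the two minima.

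All three quantities in (5) are monotone under injections in $N$. Conversely, coordinatewise inequalities give an injection. This proves the classification.

The triples are closed under coordinatewise maximum and minimum, so they form a distributive lattice. In a nonempty set of triples, the lexicographically least one is minimal. An infinite set of triples contains an injective $\omega$-sequence, and this has a subsequence that is nondecreasing in each coordinate. So there is no infinite antichain.

**(b)** Let $f:W\to B$ have all fibres of size $n$. By (a) and $\mathrm{AC_{WO}}$, it suffices to treat the cases in which $B$ is a singleton, $X$ or $Z$. The first is trivial. In the other two, $n\times B\asymp B$, so we must prove $W\asymp B$.

Here $\|W\|=\aleph_1$ and $W$ is not well-orderable. By (a), $W\asymp X$ or $W\asymp Z$.

Suppose $B=Z$. If $W\asymp X$, then taking least elements of fibres would inject $Z$ into $X$. So $W\asymp Z$.

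Suppose $B=X$. We may assume $W\subseteq Z$ and $f\in D(a)$, with $a\in X$. Let $v\in W$ and $z\in Z\cap S_a(v)$. Both $a$ and $f(v)$ lie in $X\cap D(z)$, so they lie in $zrM$ by Lemma 11(b) and (C2). The fibre through $v$ is therefore a finite set of points belonging to $D(zr)$. By Lemma 11(b), $v\in zrM$. So $W$ is tame, and $W\asymp X$ by Corollary 14(c).

Sock division now follows from the division theorem [2, Theorem 2]. ∎

### Proof of Theorem 2

Repeat Sections 2–5 with the sort $\mathsf z$, the arrow $r$ and the group $\Gamma$ deleted. Every pattern and every set is now tame. The set $X$ is still not well-orderable, and $\mathrm{AC_{WO}}$ still holds.

By Proposition 13, every set injects into some $\theta\times X$, every non-well-orderable subset of $X$ is equinumerous with $X$, and $\omega_1\times X\asymp X$. The proof of Theorem 1(a) then classifies the cardinals by the pairs $(\lambda,\mu)$ of (5).

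Let $W=\bigsqcup_{i\in I}W_i$ and $W'=\bigsqcup_{i\in I}W_i'$, where $W_i\preceq W_i'$ for each $i$. Choose a well-orderable $U'\subseteq W'$ attaining the minimum that defines $\mu(W')$. The set $I_0$ of indices $i$ such that $U'$ meets $W'_i$ is well-orderable.

By $\mathrm{AC_{WO}}$, choose in $N$ injections $W_i\to W_i'$ for $i\in I_0$. The preimage $U$ of $U'$ under their union is well-orderable in $N$. In $L[G]$, choose injections for the remaining indices. We obtain $\|W\|\le\|W'\|$ and $\|W\setminus U\|\le\|W'\setminus U'\|$. So both invariants of $W$ are at most those of $W'$, and $W\preceq W'$ in $N$. ∎

Taking the $W_i$ to be singletons and the $W_i'$ to be the fibres of a surjection shows that PP holds in this model.

## 7. Proof of Theorem 3

**(a)** Let $A_i$, $i<\omega$, be nonempty sets. Put $P_n=\prod_{i<n}A_i$ and $P=\bigcup_nP_n$. Choose alephs $\kappa_0<\kappa_1<\cdots$ with $\kappa_0\not\preceq P$, and put
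$$Y_k=\bigcup_{n\ge k}\kappa_{n-k}\times P_n .$$
Then $Y_0\supseteq Y_1\supseteq\cdots$. By hypothesis, there is an injection $f:Y_k\to Y_{k+1}$ for some $k$.

Let $p\in P_n$ with $n\ge k$. Consider the values $f(\xi,p)$ for $\xi<\kappa_{n-k}$. Their second coordinates form a well-orderable subset of $P$, which has size below $\kappa_0$. If all these second coordinates had length at most $n$, then $n>k$ and all the first coordinates would lie in $\kappa_{n-k-1}$. This contradicts injectivity.

Let $h(p)$ be the second coordinate of $f(\xi,p)$ for the least $\xi$ at which it is longer than $p$. Iterating $h$ gives a sequence of members of $P$ of unbounded length. For each $i$, choose the $i$th entry of the first iterate that has one.

**(b)** In the model of Theorem 2, the cardinals embed in a product of two chains. This proves necessity.

For sufficiency, work in ZF with a non-well-orderable set $A$. Let $\theta$ be an aleph onto which $A$ does not map. We use the following fact. If $\kappa\ge\theta$ is an aleph and a subset of $\kappa\times A$ maps onto an aleph $\kappa'$, then $\kappa'\le\kappa$. Indeed, the image of each $\{\alpha\}\times A$ has order type below $\theta$, so $\kappa\times\theta$ maps onto $\kappa'$.

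For alephs $\theta\le\mu\le\lambda$, put $W(\lambda,\mu)=\lambda+(\mu\times A)$. Suppose $W(\lambda,\mu)\preceq W(\lambda',\mu')$. Then $\lambda\preceq\lambda'\times A$, so $\lambda\le\lambda'$. No copy of $A$ can be sent wholly into $\lambda'$, so a subset of $\mu'\times A$ maps onto $\mu$. Hence $\mu\le\mu'$. The converse implication is clear.

So these cardinals are ordered coordinatewise. They include a copy of every product of two finite chains, which proves sufficiency. ∎

The two models leave open whether PP implies choice from pairs in ZF.
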